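\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sw}{W^{\ast}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\supp}{supp}

\title[Griffith's theory from the inverse deformation]{GRIFFITH'S THEORY FROM THE INVERSE-DEFORMATION APPROACH TO FRACTURE IN SEVERAL DIMENSIONS}
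\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We formulate the inverse-deformation model of Rosakis, Healey and Alyanak in any dimension and derive Griffith's theory of brittle fracture from it. The model is a frame-indifferent elastic energy with higher gradients. It has no crack set, phase field or prescribed surface energy. As the higher-gradient coefficient vanishes, at the load level where cracking competes with elastic deformation, we obtain linear elasticity, an energy proportional to crack area, and the condition that crack faces do not interpenetrate. We assume that the limiting displacement is bounded, but nothing about the geometry of the crack. For a general stored energy, the toughness lies between two explicit constants. These coincide for the direct analogue of the one-dimensional model, for examples with any Poisson ratio in $[0,1/2)$, and, after weighting the higher-gradient term, for every isotropic brittle material. In these cases we prove $\Gamma$-convergence, and convergence of minimizers under a displacement bound.
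\end{abstract}
\maketitle

\section{Introduction}

\noindent The variational theory of brittle fracture \cite{griffith,FM} adds two postulates to elasticity: a crack costs energy in proportion to its area, and its faces may separate or slide but not overlap. It is natural to ask whether both can be deduced from a purely elastic constitutive law.

Rosakis, Healey and Alyanak \cite{RHA} proposed such a law for a bar. Their unknown is the inverse deformation $h$, which is constant across an opened crack and hence remains continuous. Under Shield's transformation \cite{shield}, a brittle stored energy $W$ becomes a two-well energy $\sw$, with one well for unstrained material and one for empty space. After adding the term $\frac\ep2(h'')^2$, they showed that the bar breaks spontaneously, and that a crack face carries the energy $\sqrt\ep\int_0^1\sqrt{2\sw}$ to leading order. They raised the question of a theory in two and three dimensions. The subsequent work that we know of is one-dimensional. It treats multiple cracks \cite{GH}, irreversibility \cite{gupta}, and a sharp-interface limit in which the fragments are rigid \cite{HPR}.

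Here we treat bodies of any dimension $n\ge2$, and we show that both postulates follow from the inverse formulation.

\subsection*{Motivation}
The simplest $n$-dimensional version of the energy in \cite{RHA} is
\begin{equation}\label{model}
\int\Big(\sw(\nabla h)+\frac\ep2|\nabla^2h|^2\Big)dy,\qquad \sw(H)=\det H\;W(H^{-1}),\qquad \det\nabla h\ge0,
\end{equation}
where the integral is over the deformed region. The Jacobian $\det\nabla h$ is the mass density. The wells of $\sw$ are now the rotation group $SO(n)$ and the set of all singular matrices. An opened crack is a region that $h$ collapses onto a surface.

A crack of unit area should cost an energy of order $\sqrt\ep$. Elastic energy competes with it when displacements are of order
\[
\delta=\ep^{1/4};
\]
compare \cite{BLO}. We therefore write $h(y)=y-\delta u(y)$ and divide the energy by $\delta^2$. A typical crack is then an empty gap of width comparable to $\delta$, lined by two layers of width comparable to $\delta^2$ in which the strain is large. Because the gap is much wider than the layers, $h$ can absorb a sliding of the faces inside the gap at negligible cost. This is why the surface energy turns out not to depend on the jump.

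\subsection*{Methods.}
There are two difficulties that do not occur for a bar. The first is frame indifference. The energy controls the distance of $\nabla h$ from $SO(n)$ away from the cracks, but not the linear strain of $u$. For models with a prescribed surface energy, Friedrich overcame this with a planar rigidity estimate \cite{Fr1}, and in higher dimensions with a second-gradient term much stronger than ours \cite{Fr2}. We instead regard $u$ as a function of the midpoint $\frac12(y+h(y))$. In this variable a finite rotation has exactly zero linear strain, since its Cayley transform is skew. The underlying identity is classical in the theory of bending of surfaces, where the difference of two isometric surfaces is an infinitesimal bending of their mean. The midpoint map need not be injective, so we sum over preimages with signs. A parity argument then shows that every crack has two faces.

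The second difficulty is to construct, for an arbitrary crack, an inverse deformation with $\det\nabla h\ge0$. For this we must simplify the crack without creating any overlap. The standard approximation theorems \cite{Ch,CC} do not preserve the contact condition, and the constructions in \cite{CCF,ADF} that do preserve it are planar. We give one that works in every dimension. As in \cite{Ch,CC}, we sort the cubes of a grid into good and bad ones. In good cubes we heal the small cracks with the Korn inequality of \cite{CCS}. Small cracks can, however, transport volume over long distances, as a piston does in a cylinder. We restore this transport with a network of thin pipes of small total area.

\subsection*{Results.}
Consider first \eqref{model} with
\begin{equation}\label{canon}
W(F)=\sum_{i=1}^n(1-1/\lambda_i)^2,
\end{equation}
where the $\lambda_i$ are the principal stretches. For $n=1$ this is the main example of \cite{RHA}. We prove that under hard loading the rescaled energy $\Gamma$-converges, at every bounded displacement, to
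\begin{equation}\label{griff}
\frac12\int_\Omega\C e(u):e(u)\,dx+2\gamma\,\HH^{n-1}(J_u),\qquad\text{subject to}\quad[u]\cdot\nu_u\ge0\ \text{ on }J_u .
\end{equation}
Here $\C$ is the elasticity tensor, $e(u)$ the linear strain, $J_u$ the crack, $\nu_u$ its normal and $[u]$ the jump. The constant $\gamma=4\sqrt2/15$ is the energy of one crack face in the bar. Under a bound on the rescaled displacement, minimizers converge to minimizers of \eqref{griff} under the same bound.

For a general, possibly anisotropic $W$, we obtain the same bulk energy and contact condition, with explicit lower and upper bounds $\gamma_-\le\gamma_+$ in place of $\gamma$ (Theorem \ref{main}). We also allow other higher-gradient terms that reduce to that of \cite{RHA} in uniaxial extension. With these, $\gamma_-=\gamma_+$ for explicit materials with any Poisson ratio in $[0,1/2)$, and for every isotropic brittle $W$ if the higher-gradient term is suitably weighted.

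Second-gradient perturbations of nonconvex scalar energies have long been known to generate free-discontinuity problems; see, e.g., \cite{ABG}. Rotations and contact play no role there. The results closest to ours are the planar phase-field approximation of \eqref{griff} by Chambolle, Conti and Francfort \cite{CCF}, which also concerns bounded displacements, and the planar linearization of injective cracked deformations by Almi, Davoli and Friedrich \cite{ADF}. In both, the toughness is part of the data.

The paper is organized as follows. Section 2 contains the formulation, existence of minimizers and basic estimates. In Section 3 we prove compactness, the lower bound and the contact condition. In Section 4 we reduce a general crack to finitely many flat ones, and in Section 5 we realize these by inverse deformations. Section 6 contains the main theorem and the examples.

\section{Formulation and A Priori Estimates}

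Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain, and let $g\in C_c^\infty(\R^n;\R^n)$ be the imposed displacement. We write $\HH=\HH^{n-1}$. Matrices carry the Euclidean norm. For a vector field, $\|u\|_\infty$ is the largest of the supremum norms of its components in a fixed Cartesian frame. For the spaces $SBV$, $SBD$ and $GSBD$ we refer to \cite{AFP,ACD,DM}.

We assume that $W$ is continuous on $\{\det F>0\}$, and that for some $c>0$
\begin{equation}\label{hyp}
\begin{gathered}
W(RF)=W(F)\ \text{ for }R\in SO(n),\qquad W(F)\ge c\min\{1,\dist^2(F,SO(n))\},\\
W(I+G)=\tfrac12\,\C\sym G:\sym G+o(|G|^2)\quad\text{as }G\to0 .
\end{gathered}
\end{equation}
Brittleness is expressed by the assumption that
\begin{equation}\label{star}
\sw(H)=\begin{cases}\det H\;W(H^{-1}),&\det H>0,\\0,&\det H=0,\end{cases}
\end{equation}
is continuous on $\{\det H\ge0\}$.

The higher-gradient term involves a constant $\beta\in[0,1)$ and a weight $a$. The model \eqref{model} is the case $\beta=0$, $a\equiv1$. Put
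\begin{gather*}
|\nabla^2h|_\beta^2=(1-\beta)|\nabla^2h|^2+\beta|\nabla\det\nabla h|^2,\\
d_0(H)=\dist(H,SO(n)),\qquad d(H)=\big((1-\beta)d_0(H)^2+\beta(1-\det H)^2\big)^{1/2},
\end{gather*}
where $\nabla\det\nabla h$ is defined pointwise by the chain rule. If $\det H\le0$, then $d(H)\ge1$. Hence for $t<1$ the set $\{d\le t\}$ is a compact subset of $\{\det H>0\}$, on which $d$ and $d_0$ are comparable. On $\{0<d<1\}$ the function $d$ is smooth, and $|\nabla(d(\nabla h))|\le|\nabla^2h|_\beta$ there by the Cauchy--Schwarz inequality. We assume that $a:\R^{n\times n}\to\R$ is lower semicontinuous, lies between two positive constants, and is continuous on $\{0<d<1\}$.

Let $\delta=\ep^{1/4}$ be small, so that $\id+\delta g$ is a diffeomorphism, and let $\Omega_\delta=(\id+\delta g)(\Omega)$. A map $h\in H^2_{loc}\cap W^{1,n}_{loc}(\R^n;\R^n)$ is \emph{admissible} if
\[
\det\nabla h\ge0\ \text{ a.e.},\qquad h=(\id+\delta g)^{-1}\ \text{ outside }\Omega_\delta .
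\]
If $h=\id-\delta u$ is admissible, its rescaled energy is
\begin{equation}\label{energy}
\FF_\ep[u]=\frac1{\sqrt\ep}\int_{\Omega_\delta}\Big(\sw(\nabla h)+\frac\ep2a(\nabla h)|\nabla^2h|_\beta^2\Big)dy .
\end{equation}
Otherwise we set $\FF_\ep[u]=\infty$. The body is clamped, so a crack along $\partial\Omega$ will have two faces like any other. In this respect our boundary condition differs from that of \cite{RHA}.

\begin{prop}\label{exist}
Every admissible $h$ satisfies the mass balance
\begin{equation}\label{mass}
\int\varphi(h)\det\nabla h\,dy=\int\varphi\,dx\quad\text{for }\varphi\in C_c(\R^n),\qquad\int(\det\nabla h-1)\,dy=0 .
\end{equation}
If $n\le4$ and $\|g\|_\infty\le M\le\infty$, then $\FF_\ep$ attains its minimum on $\{\|u\|_\infty\le M\}$.
\end{prop}
\begin{proof}
The identities hold for smooth maps that equal the identity outside a ball, since these have degree one. They pass to limits in $W^{1,n}$.

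The map $(\id+\delta g)^{-1}$ is a competitor of finite energy. A minimizing sequence is bounded in $H^2$, so a subsequence converges weakly in $H^2$, and almost everywhere together with its gradients. The constraints pass to the limit, and $H^2_{loc}\subset W^{1,n}_{loc}$ for $n\le4$. The integrand is nonnegative, lower semicontinuous, and convex in $\nabla^2h$. Ioffe's theorem \cite[Theorem 5.8]{AFP} completes the proof.
\end{proof}

By \eqref{mass} and the area formula, almost every material point occupies exactly one position. The next estimate says that the strongly strained region has small volume and far smaller mass.

\begin{prop}\label{apriori}
Suppose $\FF_\ep[u]\le C_0$ and $0<t<1$, and write $d=d(\nabla h)$. Then for small $\ep$, with $C_t$ independent of $\ep$ and $u$,
\begin{equation}\label{est}
\int_{\{d<t\}}d^2\le C_t\delta^2,\qquad|\{d\ge t\}|\le C_t\delta,\qquad\int_{\{d\ge t\}}\det\nabla h\le C_t\delta^2 .
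\end{equation}
\end{prop}
\begin{proof}
By \eqref{hyp}, $\sw\ge c_td^2$ on $\{d<t\}$ and $\sw\ge c_t\det H$ on $\{d\ge t\}$. Outside $\Omega_\delta$ we have $d\le C\delta$, and $d=0$ outside a fixed ball. This gives the first and third bounds. By \eqref{mass},
$|\{d\ge t\}|=\int_{\{d\ge t\}}\det\nabla h+\int_{\{d<t\}}(\det\nabla h-1)$, which gives the second.
\end{proof}

We now define the two surface constants. Let $s_1\le\dots\le s_n$ be the singular values of $H$, and put
\[
A(H)=\prod_{i=2}^n\frac{1+s_i}2,\qquad\omega_-(t)=\min_{d(H)=t}\frac{\sqrt{2a(H)\sw(H)}}{A(H)}\quad(0<t<1).
\]
The function $\omega_-$ is positive and lower semicontinuous. Set
\begin{equation}\label{gammas}
\gamma_-=\int_0^1\omega_-(t)\,dt,\qquad\gamma_+=\sup_{|\nu|=1}\int_0^1\sqrt{2(a\sw)(I-t\,\nu\otimes\nu)}\,dt .
\end{equation}
At the uniaxial state $I-t\,\nu\otimes\nu$ we have $d=t$ and $A=1$. Hence $0<\gamma_-\le\gamma_+<\infty$.

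\section{Compactness via the Midpoint Configuration}

We use the following theorem of Dal Maso \cite[Theorem 11.3]{DM}. Suppose that $U_k\in GSBD$ on a bounded open set, that $\|U_k\|_{L^1}$ and $\HH(J_{U_k})$ are bounded, and that $e(U_k)$ is equi-integrable. Then a subsequence converges a.e.\ to some $u\in GSBD$, with $e(U_k)\rightharpoonup e(u)$ in $L^1$ and $\HH(J_u)\le\liminf\HH(J_{U_k})$.

Fix an open ball $B$ containing $\overline\Omega\cup\supp g$, and let $B'$ be the concentric ball of twice the radius. As a measure of strain we use
\[
E(H)=I-\sqrt{HH^T}.
\]
If $\det H>0$, then $|E(H)|=d_0(H)$, and $\sw(H)=\sw(I-E(H))$ by frame indifference. The first result is purely geometric.

\begin{prop}\label{midpoint}
Let $\delta_k\to0$, let $u_k\in C_c^\infty(B;\R^n)$ be equi-integrable, and suppose that $H_k=I-\delta_k\nabla u_k$ satisfies $\det(I+H_k)\ne0$ a.e. Let $t\in(0,1)$ be a regular value of every $d(H_k)$, and suppose that the sets $S_k=\{d(H_k)<t\}$ satisfy
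\[
\int_{S_k}d(H_k)^2\le C\delta_k^2,\qquad|\R^n\setminus S_k|\to0,\qquad\HH(\partial S_k)\le C .
\]
Then along a subsequence $u_k\to u$ in $L^1$, where $u\in GSBD(B')$, and
\begin{equation}\label{midconc}
\chi_{S_k}\frac{E(H_k)}{\delta_k}\rightharpoonup e(u)\ \text{ in }L^2,\qquad\liminf_{k\to\infty}\int_{\partial S_k}A(H_k)\,d\HH\ge2\HH(J_u).
\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: The midpoint map.} The $SBV$ functions $(\id-\delta_ku_k)\chi_{S_k}$ converge to $\id$ in $L^1(B')$. Their gradients and jump areas are bounded. By Ambrosio's theorem \cite[Theorem 4.36]{AFP}, $H_k\chi_{S_k}\rightharpoonup I$. Since $|H_k|^2\chi_{S_k}\to n$ in $L^1(B')$, the convergence is strong. Thus $H_k\to I$ in measure.

Define
\[
m_k=\id-\tfrac12\delta_ku_k,\qquad P_k=\nabla m_k=\tfrac12(I+H_k),\qquad T_k=\sym(\nabla u_k\adj P_k).
\]
Whenever $P=\frac12(I+H)$ is invertible,
\[
\sym\big((I-H)\adj P\big)=\tfrac12\det P\;P^{-1}(I-HH^T)P^{-T}.
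\]
The left side is a polynomial in $H$. It vanishes on a dense subset of $SO(n)$, and hence on all of $SO(n)$. Using this fact away from $I$, and the formula itself near $I$, we obtain
\begin{equation}\label{cayley}
\delta_k|T_k|\le Cd(H_k),\qquad|\delta_kT_k-E(H_k)|\le C|H_k-I|\,d(H_k)\qquad\text{on }S_k .
\end{equation}
So $T_k\chi_{S_k}$ is bounded in $L^2$, and $(T_k-E(H_k)/\delta_k)\chi_{S_k}\to0$ in $L^1$.

\emph{Step 2: Compactness.} For a.e.\ $z$ the set $S_k\cap m_k^{-1}(z)$ is finite. Let $\bar N_k(z)$ be its cardinality. Summing over its points $y$, put
\[
N_k(z)=\sum\operatorname{sgn}\det P_k(y),\qquad U_k(z)=\sum u_k(y)\operatorname{sgn}\det P_k(y).
\]
By the area formula, $\bar N_k$, $N_k$ and $U_k$ are the densities of the push-forwards under $m_k$ of $\chi_{S_k}|\det P_k|\,dy$, $\chi_{S_k}\det P_k\,dy$ and $\chi_{S_k}u_k\det P_k\,dy$.

For a unit vector $\xi$ and a test function $\varphi$, Piola's identity gives $(\partial_\xi\varphi)(m_k)\det P_k=\operatorname{div}(\varphi(m_k)\adj P_k\,\xi)$. Let $\nu$ be the outer normal of $S_k$, and let $\sigma_k^\xi$ be the measure $(\nu\cdot\adj P_k\,\xi)\,\HH\llcorner\partial S_k$. Integration by parts over $S_k$ yields
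\begin{equation}\label{push}
\begin{aligned}
D_\xi N_k&=-(m_k)_\#\sigma_k^\xi,\\
D_\xi(U_k\cdot\xi)&=(m_k)_\#(\chi_{S_k}\,\xi\cdot T_k\xi\,dy)-(m_k)_\#\big((u_k\cdot\xi)\sigma_k^\xi\big).
\end{aligned}
\end{equation}
The measure $(m_k)_\#(\chi_{S_k}T_k\,dy)$ is absolutely continuous, because $\det P_k\ne0$ a.e. Therefore $U_k\in SBD$, this measure has density $e(U_k)$, and $J_{U_k}\subset m_k(\partial S_k)$ up to an $\HH$-null set. As $P_k$ is bounded on $\overline{S_k}$, both $\HH(J_{U_k})$ and $\|U_k\|_{L^1}$ are bounded.

The functions $N_k$ are bounded in $BV(B')$ and tend to $1$ in distributions, so $N_k\to1$ in $L^1(B')$. Also $\int(\bar N_k-N_k)=\int_{S_k}(|\det P_k|-\det P_k)\to0$, so $\bar N_k\to1$ in $L^1(B')$. Consequently, uniformly in the Borel set $Z\subset B'$,
\begin{equation}\label{preimage}
|S_k\cap m_k^{-1}(Z)|\le2\int_Z\bar N_k+|\{\det P_k\le\tfrac12\}|\le2|Z|+o(1).
\end{equation}
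It follows that $\int_Z|e(U_k)|\le C(|Z|+o(1))^{1/2}$, so $e(U_k)$ is equi-integrable. By Dal Maso's theorem we may assume that $U_k\to u\in GSBD(B')$ and $N_k\to1$ a.e., and that $e(U_k)\rightharpoonup e(u)$. Now $\int\varphi\,e(U_k)=\int_{S_k}\varphi(m_k)T_k$, and $\varphi(m_k)\to\varphi$ in $L^2$. Together with Step 1 this proves the first part of \eqref{midconc}.

We have $u_k(y)=U_k(m_k(y))$ for a.e.\ $y\in S_k$ with $\det P_k(y)>0$ and $\bar N_k(m_k(y))=1$. By \eqref{preimage}, this excludes a set of vanishing measure. Moreover, \eqref{preimage} gives $U_k\circ m_k-u\circ m_k\to0$ in measure, and with Lusin's theorem it gives $u\circ m_k\to u$ in measure. So $u_k\to u$ in measure, and in $L^1$ by equi-integrability.

\emph{Step 3: A crack has two faces.} Fix an open set $O\subset B'$ and a unit vector $\xi$. For a line $l$ parallel to $\xi$, let $c_k(l)$ be the number of points $y\in\partial S_k$ with $m_k(y)\in l\cap O$. The composition of $m_k|_{\partial S_k}$ with the projection onto $\xi^\perp$ has Jacobian $|\nu\cdot\adj P_k\,\xi|$. This is at most $A(H_k)$, since the $i$th singular value of $I+H$ is at most $1+s_i$. Hence
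\begin{equation}\label{count}
\int_{\xi^\perp}c_k(l)\,dl\le\int_{\partial S_k\cap m_k^{-1}(O)}A(H_k)\,d\HH .
\end{equation}
By \eqref{push} and the area formula, the following holds on $l\cap O$ for almost every $l$. The derivative of $N_k$ is a sum of point masses $\pm1$, one for each point counted by $c_k(l)$. Between these points, $U_k\cdot\xi$ is absolutely continuous with derivative $\xi\cdot e(U_k)\xi$.

Choose a nonnegative, increasing, superlinear $\psi$ with $\int_{B'}\psi(|e(U_k)|)\le C$. We claim that for $\eta>0$ and a.e.\ $l$,
\begin{equation}\label{line}
\liminf_{k\to\infty}\Big(c_k(l)+\eta\int_{l\cap O}\psi(|e(U_k)|)\Big)\ge2\,\#\{\text{jumps of }u\cdot\xi\text{ on }l\cap O\}.
\end{equation}
Suppose that the left side is finite, and pass to a subsequence attaining it. Surround finitely many jumps by disjoint intervals in $l\cap O$, at whose endpoints $N_k=1$ for large $k$. For large $k$ each interval contains a counted point, since otherwise $u\cdot\xi$ would be absolutely continuous on it. Since $N_k$ has the same value at both endpoints, the number of counted points in the interval is even. This proves \eqref{line}.

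We integrate \eqref{line} over $l$, use Fatou's lemma and \eqref{count}, and let $\eta\to0$. By the slicing theorem for the jump set \cite[Theorem 8.1]{DM}, for a.e.\ $\xi$ and every $O$,
\[
\liminf_{k\to\infty}\int_{\partial S_k\cap m_k^{-1}(O)}A(H_k)\,d\HH\ge2\int_{J_u\cap O}|\nu_u\cdot\xi|\,d\HH .
\]
Sum over finitely many disjoint sets $O$, each with its own $\xi$, and take the supremum. This gives the second part of \eqref{midconc}.
\end{proof}

We combine this with the coarea argument familiar from the theory of phase transitions \cite{modica}.

\begin{thm}\label{lower}
Let $\ep_k\to0$, and let $u_k$ be equi-integrable with $\FF_{\ep_k}[u_k]\le C$. Then $(u_k)$ is precompact in $L^1$. If $u_k\to u$ in $L^1$, then $u\in GSBD(B')$, $u=g$ outside $\Omega$, and
\begin{equation}\label{liminf}
\liminf_{k\to\infty}\FF_{\ep_k}[u_k]\ge\frac12\int_\Omega\C e(u):e(u)\,dx+2\gamma_-\HH(J_u).
\end{equation}
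If moreover $u$ is bounded, then $u\in SBD$, and for $0<t<1$ and $\varphi\in C^1_c(\R^n)$,
\begin{equation}\label{volume}
\frac1{\delta_k}\int_{\{d(\nabla h_k)\ge t\}}\varphi(h_k)\,dy\to\int_{J_u}\varphi\,[u]\cdot\nu_u\,d\HH .
\end{equation}
In particular, $[u]\cdot\nu_u\ge0$ holds $\HH$-a.e.\ on $J_u$.
\end{thm}
\begin{proof}
It suffices to prove the assertions along some subsequence of any given subsequence. Write $H_k=\nabla h_k$ and $d_k=d(H_k)$. Fix $\omega\in C_c(0,1)$, not identically zero, with $0\le\omega\le\omega_-$. For large $k$, Young's inequality gives
\begin{equation}\label{split}
\FF_{\ep_k}[u_k]\ge\frac1{\delta_k^2}\int_{\Omega_{\delta_k}\cap\{d_k\le\sqrt{\delta_k}\}}\sw(H_k)+\int\omega(d_k)A(H_k)|\nabla^2h_k|_\beta .
\end{equation}
Call the last integral $I_k$. Its integrand is a continuous function of $(\nabla h_k,\nabla^2h_k)$, bounded by $C|\nabla^2h_k|$. We can therefore choose $\tilde u_k\in C_c^\infty(B;\R^n)$ with $\|\tilde u_k-u_k\|_{H^2}<\delta_k$ that changes $I_k$ by less than $\delta_k$. Put $\tilde H_k=I-\delta_k\nabla\tilde u_k$. For each $y$, the polynomial $s\mapsto\det(2I-s\delta_k\nabla\tilde u_k(y))$ has finitely many zeros. After multiplying $\tilde u_k$ by a generic factor close to $1$, we thus have $\det(I+\tilde H_k)\ne0$ a.e. The first two bounds in \eqref{est} hold for $H_k$ and every $t$, and $\min\{d,1\}$ is Lipschitz. By Chebyshev's inequality they also hold for $\tilde H_k$.

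The coarea formula gives
\[
I_k+\delta_k\ge\int_0^1\omega(t)A_k(t)\,dt,\qquad A_k(t)=\int_{\{d(\tilde H_k)=t\}}A(\tilde H_k)\,d\HH .
\]
By Sard's theorem, almost every $t$ is a regular value for all $k$. Since $A\ge2^{1-n}$, Proposition \ref{midpoint} applies at such a $t$ to any subsequence along which $A_k(t)$ is bounded. By Fatou's lemma there is at least one such $t$ and subsequence, and this gives $u_k\to u$ in $L^1$. Applying the proposition to further subsequences, we find $\liminf A_k(t)\ge2\HH(J_u)$ for a.e.\ $t$. Hence
\[
\liminf I_k\ge2\HH(J_u)\int_0^1\omega\,dt .
\]

Two bounded sequences in $L^2$ whose difference tends to zero in measure have the same weak limits. So \eqref{midconc} for $\tilde H_k$ implies
\begin{equation}\label{weak}
\chi_{\{d_k<t\}}E(H_k)/\delta_k\rightharpoonup e(u)\quad\text{in }L^2,\quad\text{for every }t\in(0,1),
\end{equation}
and the same holds with the set $\{d_k\le\sqrt{\delta_k}\}$. On that set, $\sw(H_k)\ge(\frac12-o(1))\,\C E(H_k):E(H_k)$. Weak lower semicontinuity bounds the first term of \eqref{split}, and taking the supremum over $\omega$ gives \eqref{liminf}. The boundary condition for $u$ is immediate.

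Finally, $1-\det H=\tr E(H)+O(d^2)$ on $\{d<t\}$. So \eqref{mass} and \eqref{est} give
\begin{align*}
\int\frac{\varphi(h_k)-\varphi}{\delta_k}&=\int\varphi(h_k)\frac{1-\det H_k}{\delta_k}\\
&=\int_{\{d_k<t\}}\varphi(h_k)\frac{\tr E(H_k)}{\delta_k}+\frac1{\delta_k}\int_{\{d_k\ge t\}}\varphi(h_k)+O(\delta_k).
\end{align*}
The left side tends to $-\int u\cdot\nabla\varphi$, because $u_k\to u$ in $L^1$. The first term on the right tends to $\int\varphi\tr e(u)$ by \eqref{weak}. If $u$ is bounded, then $[u]$ is integrable on $J_u$, so $u\in SBD$ by \cite[Section 3.1]{CFS}. Then $\Div u=\tr e(u)\,dx+[u]\cdot\nu_u\,\HH\llcorner J_u$, and \eqref{volume} follows.
\end{proof}

\section{Reduction to Flat Cracks}

The \emph{opening} of a field $w\in SBD$ is the measure $[w]\cdot\nu_w\,\HH\llcorner J_w$, which we identify with its density. It is the singular part of $\Div w$, so it is linear in $w$. Let $\KK$ be the set of bounded, compactly supported $u\in SBD(\R^n)$ with $e(u)\in L^2$, $\HH(J_u)<\infty$ and nonnegative opening. This set is closed under sums, translations and multiplication by nonnegative Lipschitz functions. A field is \emph{polyhedral} if it is a finite sum of terms $f\chi_T$, with $f$ Lipschitz and $T$ a convex polytope.

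We need two building blocks, a junction and a nozzle.

\begin{lem}\label{junction}
Given numbers $c_i^\pm$, there is a polyhedral field $w$ on $(0,R)^n$ with nonnegative opening inside the cube, such that each component $w_i$ lies between $c_i^-$ and $c_i^+$, equals $c_i^-$ on $\{x_i=0\}$, and equals $c_i^+$ on $\{x_i=R\}$. If $\Phi=R^{n-1}\sum_i(c_i^+-c_i^-)$ denotes the net outflow, then
\[
\HH(J_w)\le CR^{n-1},\qquad\int|e(w)|^2\le R^{-n}\min\{\Phi,0\}^2 .
\]
\end{lem}
\begin{proof}
Let $\Delta=c^+-c^-$. By cancelling positive against negative components, write $\Delta=\sum c_{ij}(\be_i-\be_j)+\Delta'$. Here $c_{ij}\ge0$, the sum is over pairs with $\Delta_i>0>\Delta_j$, each $\Delta_i'$ lies between $0$ and $\Delta_i$, and no two components of $\Delta'$ have opposite signs. Take
\[
w=c^-+\sum c_{ij}(\be_i-\be_j)\chi_{\{x_i+x_j>R\}}+\sum\Delta_i'\,f(x_i)\,\be_i,
\]
with $f=\chi_{(R/2,R)}$ if $\Phi\ge0$, and $f(s)=s/R$ if $\Phi<0$.
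\end{proof}

\begin{lem}\label{nozzle}
Let $F,F'$ be coaxial $(n-1)$-cubes with parallel edges and sides $R\ge r>0$, at distance $R/8$. There is a piecewise constant polyhedral field $w$, supported in their convex hull, with
\[
\Div w=R^{1-n}\HH\llcorner F-r^{1-n}\HH\llcorner F',\qquad|w|\le Cr^{1-n},\qquad\HH(J_w)\le CR^{n-1}.
\]
\end{lem}
\begin{proof}
Divide $F$ into $(n-1)!$ congruent simplices, and divide $F'$ homothetically. For corresponding simplices $[p_1,\dots,p_n]$ and $[q_1,\dots,q_n]$, let
\[
T_j=[q_1,\dots,q_j,p_j,\dots,p_n],\qquad j=1,\dots,n.
\]
Then $|T_j|\ge cRr^{n-1}$. The field $(q_j-p_j)\chi_{T_j}/(n|T_j|)$ carries unit flux from the face of $T_j$ opposite $q_j$ to the face opposite $p_j$, and it is tangent to the other faces. The sum of the divergences over $j$ telescopes. We average these sums over the $(n-1)!$ pairs of simplices.
\end{proof}

We also use the following theorem of Cagnetti, Chambolle and Scardia \cite{CCS}, in the form recorded in \cite[Theorem 3.3 and the remark after it]{CFS}. Let $Q$ be a cube of side $\rho$, and let $u\in GSBD(Q)$ with $e(u)\in L^2$ and $\HH(J_u)<\infty$. Then there are a set $\omega\subset Q$, a field $v\in H^1(Q;\R^n)$ equal to $u$ outside $\omega$, and an infinitesimal rigid motion $b$, such that
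\begin{equation}\label{ccs}
\Per(\omega)\le C_n\HH(J_u),\qquad\int_Q\big(|\nabla(v-b)|^2+\rho^{-2}|v-b|^2\big)\le C_n\int_Q|e(u)|^2 .
\end{equation}
Here $\Per$ is the perimeter in $\R^n$.

\begin{prop}\label{poly}
For $u\in\KK$ and $\sigma>0$, there is a polyhedral $\tilde u\in\KK$ with
\begin{gather*}
\|\tilde u-u\|_{L^2}+\|e(\tilde u)-e(u)\|_{L^2}\le\sigma,\\
\|\tilde u\|_\infty\le\|u\|_\infty+\sigma,\qquad\HH(J_{\tilde u})\le\HH(J_u)+\sigma .
\end{gather*}
\end{prop}
\begin{proof}
We choose five parameters in the following order: $\Lambda$ large, $\theta$ small, $\kappa$ small, $N$ large, $L$ large. After that, a mesh size $\ell$ tends to zero, and $o(1)$ refers to this limit. A constant $C$ depends only on $n$ and $u$. A constant with a subscript may also depend on that parameter and on the earlier ones.

\emph{Step 1: The grid.} Since $J_u$ is rectifiable, there are finitely many disjoint compact sets $K_i\subset J_u$ whose union $K$ satisfies $\HH(J_u\setminus K)<\kappa$, such that each $K_i$ lies on a $C^1$ graph $\Gamma_i$ of slope at most $\kappa$ over some hyperplane. Let $\pi_i$ be the projection onto that hyperplane. By the density theorems for measures and Egorov's theorem, there is a compact $K'\subset K$ with $\HH(K\setminus K')<\kappa$ on which $\nu_u$ is the upward normal of the graph, and such that
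\begin{equation}\label{egorov}
\frac1{\rho^{n-1}}\Big(\HH(B_\rho(x)\cap J_u\setminus K)+\int_{B_\rho(x)}|e(u)|^2\Big)+\frac1{\rho^n}\int_{B^\pm_\rho(x)}|u-u^\pm(x)|\to0
\end{equation}
as $\rho\to0$, uniformly for $x\in K'$. Here $B^\pm_\rho(x)$ are the half-balls determined by $\nu_u(x)$.

For $z\in\ell\mathbb Z^n$ put $Q_z^*=z+(-\Lambda\ell,\Lambda\ell)^n$. Call $z$ \emph{good} if
\[
Q_z^*\cap K=\emptyset\qquad\text{and}\qquad\HH(J_u\cap Q_z^*)+\int_{Q_z^*}|e(u)|^2\le\theta\ell^{n-1},
\]
and \emph{bad} otherwise. For small $\ell$ there are at most $C_\theta\ell^{1-n}$ bad points. Their cubes $Q_z^*$ have total volume $O(\ell)$, so the integral of $|e(u)|^2$ over them is $o(1)$. It follows that
\begin{equation}\label{badcount}
\#\{z\text{ bad}:Q_z^*\cap K=\emptyset\}\le(C_\theta\kappa+o(1))\ell^{1-n}.
\end{equation}

For good $z$, let $\omega_z,v_z,b_z$ be given by \eqref{ccs} on $Q_z^*$. Then
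\[
\sum_z\Per(\omega_z)\le C_\Lambda\kappa,\qquad|\omega_z|\le C\Per(\omega_z)^{n/(n-1)}\le C\theta\ell^n .
\]
Since $u$ is bounded and $\int_{Q_z^*}|v_z-b_z|^2=o(\ell^n)$, the affine map $b_z$ is bounded by $C$ on half of $Q_z^*$. Hence $|b_z|\le C$ on $Q_z^*$, and $|\nabla b_z|\le C/(\Lambda\ell)$. After truncating $v_z-b_z$, we may assume $|v_z|\le C$.

The grid consists of the cubes $Q_z=z+\tau+(-\ell/2,\ell/2)^n$, for a shift $\tau\in(0,\ell)^n$. We call $Q_z$ good or bad according to $z$. To each face $F$ of a good cube we assign, independently of $\tau$, a good cube $Q_{z(F)}$ having that face. Let $\be_F$ be the coordinate vector normal to $F$, and put
\[
\alpha_F=\HH(F\cap\omega_{z(F)}),\qquad\Phi_F=\int_F(u-v_{z(F)})\cdot\be_F\,d\HH .
\]
For almost every $\tau$, the values of $u$ and $v_z$ on the faces agree with their traces, and
\begin{equation}\label{flux}
|\Phi_F|\le C\alpha_F\le C\Per(\omega_{z(F)})\le C\theta\ell^{n-1}.
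\end{equation}
The isoperimetric inequality on slices gives
\[
\int\HH(\omega_z\cap\{x_i=s\})^{\frac{n-2}{n-1}}\,ds\le C\Per(\omega_z),
\]
where the integral is over those $s$ for which the slice has positive measure. The sets $\omega_z$ do not depend on $\tau$. By averaging, we can therefore fix $\tau$ so that also
\begin{equation}\label{shift}
\sum_{\alpha_F>0}\ell\,\alpha_F^{\frac{n-2}{n-1}}\le C_\Lambda\kappa .
\end{equation}

\emph{Step 2: Healing the good cubes.} Write $z'\sim z$ if both points are good and their closed grid cubes meet, including the case $z'=z$. Put
\[
\mu_z=\sum_{z'\sim z}|\omega_{z'}|\le C\theta\ell^n,\qquad\EE_z=\sum_{z'\sim z}\int_{Q_{z'}^*}|e(u)|^2\le C\ell^{n-1}.
\]
Note that $\sum_z\EE_z\le C_\Lambda$. Let $2Q_z$ be the concentric double of $Q_z$. For $z'\sim z$, the field $v_z-v_{z'}$ vanishes outside $\omega_z\cup\omega_{z'}$, and hence on at least half of $2Q_z$. The Korn--Poincar\'e and trace inequalities in $L^1$ \cite{temam}, followed by the Cauchy--Schwarz inequality, give
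\begin{equation}\label{compare}
\frac1\ell\int_{2Q_z}|v_z-v_{z'}|+\int_{\partial Q_z}|v_z-v_{z'}|+\int_{2Q_z}|e(v_z)-e(u)|\le C\sqrt{\mu_z\EE_z}.
\end{equation}

At each vertex of a good cube, choose one adjacent good cube $Q_z$, and take the mean of $v_z$ over the cube of side $\ell$ centered at the vertex. Let $V$ be the multilinear interpolant of these values on the good cubes, and let $V=0$ on the bad ones. Interpolation reproduces affine maps. So for good $z$ and every affine $b$,
\begin{equation}\label{interp}
\sup_{Q_z}\big(\ell^{-1}|V-b|+|\nabla(V-b)|\big)\le C\ell^{-n}\Big(\frac1\ell\int_{2Q_z}|v_z-b|+\sqrt{\mu_z\EE_z}\Big).
\end{equation}
For $b=b_z$ this gives
\begin{equation}\label{rigid}
\sup_{Q_z}\big(\ell^{-1}|V-b_z|+|\nabla(V-b_z)|\big)\le C_\Lambda\ell^{-n/2}\sqrt{\EE_z}.
\end{equation}
Next let $\bar e_z$ be the mean of $e(u)$ over $2Q_z$. There is an affine $b$ with $e(b)=\bar e_z$ and $\int_{2Q_z}|v_z-b|\le C\ell\int_{2Q_z}|e(v_z)-\bar e_z|$. With this $b$, \eqref{compare} and \eqref{interp} give
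\[
\int_{Q_z}|e(V)-e(u)|^2\le C\int_{2Q_z}|e(u)-\bar e_z|^2+C\theta\EE_z .
\]
The bad cubes and the sets $\omega_z$ have total volume $O(\ell)$. We conclude that
\begin{equation}\label{Vest}
\|V-u\|_{L^2}=o(1),\qquad\|e(V)-e(u)\|_{L^2}^2\le C_\Lambda\theta+o(1),\qquad\|V\|_\infty\le\|u\|_\infty+C\theta .
\end{equation}

\emph{Step 3: The pipes.} Healing has removed the fluxes $\Phi_F$, and we now restore them. For each face with $\alpha_F>0$, let $r_F=(\alpha_F/\sqrt\theta)^{1/(n-1)}$. If such a face borders a bad cube, replace $r_F$ by $\max\{r_F,\kappa\ell\}$. For good $z$, let $R_z$ be the largest of $(\mu_z/\sqrt\theta)^{1/n}$ and the numbers $r_F$ belonging to faces of $Q_z$. Then $R_z\le\ell/2$. For bad $z$ let $R_z=\ell$. The \emph{core} of $Q_z$ is the concentric cube of side $R_z$.

Across each face with $\alpha_F>0$, we join the two facing sides of the adjacent cores by a pipe that carries the flux $\Phi_F$ in the direction $\be_F$. At each core the pipe has a nozzle from Lemma \ref{nozzle}, of length $R_z/8$, which narrows from $R_z$ to $r_F$. The two nozzles are joined by a straight tube of side $r_F$, in which the field is $\Phi_Fr_F^{1-n}\be_F$. There is room for this, because the cores are at least $\ell/4$ apart. We fill each good core by Lemma \ref{junction}, with the face values $\Phi_FR_z^{1-n}$.

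Since $u$ has nonnegative opening, the outflow of $u-v_z$ through $\partial Q_z$ is at least $\int_{Q_z}\tr(e(u)-e(v_z))$. By \eqref{compare}, the net outflow from a good core is therefore at least $-C\sqrt{\mu_z\EE_z}$. The squared $L^2$ norm of the strain in that core is then at most $C\mu_z\EE_zR_z^{-n}\le C\sqrt\theta\,\EE_z$.

Let $P$ be the sum of all these fields, except for the nozzles attached to bad cores. Its opening is nonnegative except on the \emph{free ends} of the tubes leading to those nozzles. By \eqref{flux}, \eqref{shift} and the bound on the number of bad cubes,
\begin{equation}\label{Pest}
\begin{gathered}
|P|\le C\sqrt\theta,\qquad\|e(P)\|_{L^2}^2\le C_\Lambda\sqrt\theta,\qquad|\supp P|=O(\ell),\\
\HH(J_P)\le C\sum_{z\text{ good}}R_z^{n-1}+C\sum_{\alpha_F>0}\ell\,r_F^{n-2}\le C_\theta\kappa .
\end{gathered}
\end{equation}

\emph{Step 4: The bad cubes.} We modify $V$ to a field $Z$. First, fill each bad cube by Lemma \ref{junction}, taking the mean of $u\cdot\be_F$ as the value on each face $F$. The filling is bounded by $\|u\|_\infty$. Its net outflow is at least $\int_{Q_z}\tr e(u)$, so its squared strain has integral at most $n\int_{Q_z}|e(u)|^2$. There is no opening between adjacent bad cubes. Second, add the nozzles that were omitted from $P$.

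Third, consider a face $F$ between a good cube $Q_z$ and a bad one. Use coordinates centered on $F$, in which $Q_z\subset\{0<x_n<\ell\}$. Add to $V$ the field
\[
\Big(1-\frac{x_n}\ell\Big)\Big((b_z-V)(x',0^+)\cdot\be_n+\ell^{1-n}\int_F(v_z-b_z)\cdot\be_n\Big)\be_n\,\chi_{Q_z}.
\]
It has no opening outside $F$. By \eqref{rigid} and the trace inequality, it is uniformly $o(1)$, and its squared strain has integral at most $C_\Lambda\EE_z$. The corrected $V$ has normal trace $\ell^{1-n}\int_Fv_z\cdot\be_n+\sum_{i<n}p_ix_i$ on $F$, where $|p_i|\le C/(\Lambda\ell)$. To remove the linear part, add for each $i<n$ the field
\[
p_i(x_n\be_i-x_i\be_n)-(x_i\be_i+x_n\be_n)\qquad\text{on }\{x\in Q_z:(x_i,x_n)\in\Sigma\}.
\]
Here $\Sigma$ is a convex polygon inscribed in the upper half-disc of radius $\ell/2$, with the diameter as one side. This field has normal trace $-p_ix_i$ on $F$. If the other sides of $\Sigma$ are short enough, it points inward on them, so its opening there is positive. It is tangent to the remaining faces of its support. Its strain is bounded, its size is at most $C/\Lambda+o(1)$, and its jump area is at most $C\ell^{n-1}$.

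Let $Z$ be $V$ with all these additions. The nozzle at $F$ supplies the mean of $(u-v_z)\cdot\be_F$, so the normal traces of $Z$ on the two sides of $F$ agree. Hence $Z+P\in\KK$. The field $Z-V$ and the set $J_Z$ are confined to the bad cubes and their neighbors, and $J_Z$ has area at most $C\ell^{n-1}$ in each of these cubes. Moreover,
\begin{equation}\label{Zest}
\begin{gathered}
\|Z-V\|_{L^2}+\|e(Z)-e(V)\|_{L^2}=o(1),\\
\|Z\|_\infty\le\|u\|_\infty+C(\Lambda^{-1}+\sqrt\theta)+o(1).
\end{gathered}
\end{equation}

\emph{Step 5: The main crack.} Along $K$ the field $Z$ has a whole layer of cracks, which we replace by a single one. Work in the coordinates of $\Gamma_i$, and put $\lambda=8n\Lambda\ell$. Let $\hat\Gamma_i$ be a piecewise affine graph of slope at most $2\kappa$ whose height and gradient are within $\ell^2$ of those of $\Gamma_i$ over a fixed large ball.

Tile the base hyperplane by cubes of side $L\lambda$. Keep those tiles $T$ that contain the projection of a point $x_T\in K'\cap K_i$. For such a tile, let $s(x)$ be the vertical height of $x$ above the tangent plane of $\Gamma_i$ at $x_T$, and put
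\[
D=\{x'\in T,\ |s|<3\lambda\},\qquad D^\pm=\{x'\in T,\ \lambda<\pm s<3\lambda\}.
\]
For small $\ell$ the blocks $D$ are disjoint, and $|s|\le\ell$ on $\Gamma_i$ and $\hat\Gamma_i$ over $3T$. By \eqref{egorov}, the cubes meeting $D^\pm$ and their neighbors are good, with $|\omega_z|=o(\ell^n)$. Hence $Z=V=u^\pm(x_T)+o(1)$ on $D^\pm$, uniformly in $T$.

Let $b^\pm$ be the projection of $V$ onto the infinitesimal rigid motions in $L^2(D^\pm)$. Then $b^\pm=u^\pm(x_T)+o(1)$ on $D$. With $\psi=\min\{1,(|s|/\lambda-1)_+\}$, define on $D$
\[
X=\psi V+(1-\psi)b^\pm,
\]
taking the upper sign above $\hat\Gamma_i$ and the lower sign below it. Then $X=Z$ where $|s|>2\lambda$, and $\|X\|_\infty\le\|u\|_\infty+o(1)$. The field $X$ jumps only on $\hat\Gamma_i$. Its opening there is at least $-o(1)$, because $[u](x_T)\cdot\nu_u(x_T)\ge0$. (We may assume this inequality at every point of $K'$.) The Korn--Poincar\'e inequality gives $\int_D|e(X)|^2\le C_L\int_{D^+\cup D^-}|e(V)|^2$. By \eqref{rigid}, the sum of these integrals over all blocks is $o(1)$.

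We pass from $Z$ to $X$ in $N$ small steps. Let
\[
T_j=\{x'\in T:\dist(x',\partial T)>20j\lambda\},\qquad D_j=D\cap\{x'\in T_j\},
\]
and put
\[
w=P+Z+\frac1N\sum_{D}\sum_{j=1}^N(X-Z)\chi_{D_j}.
\]
In each block, $w-P$ is a convex combination of $Z$ and $X$. The field $P+Z+(X-Z)\chi_{D_j}$ equals $P+X$ in $D_j$ and $P+Z$ outside $D_j$. Averaging over $j$, we see that the negative part of the opening of $w$ has only three sources:
\begin{enumerate}
\item[(a)] the graphs $\hat\Gamma_i$ in the blocks, where it is $o(1)$;
\item[(b)] the lateral faces of the sets $D_j$, where it is at most $C/N$;
\item[(c)] the free ends that meet some $D_1$, where it is at most $C\alpha_F(\kappa\ell)^{1-n}$.
\end{enumerate}
The last quantity is uniformly $o(1)$, by \eqref{flux}, \eqref{ccs} and \eqref{egorov}.

We transfer (b) and (c) to $\hat\Gamma_i$. Let $G$ be one of these faces or free ends, and let $\varsigma$ be the corresponding bound. Choose a direction that makes angles at most $\pi/4$ with both the normal line of $G$ and the vertical axis. Join each point of $G$ to $\hat\Gamma_i$ by a segment in that direction. These segments have length at most $8\lambda$. On their union, add the field of magnitude $2\varsigma$ that points along them toward $\hat\Gamma_i$. It is polyhedral and has no strain. Its opening is at least $\varsigma$ on $G\setminus\hat\Gamma_i$, at least $-2\varsigma$ on $\hat\Gamma_i$, and zero elsewhere.

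At most $2n$ of the fields for (b), and at most $C_\Lambda$ of those for (c), overlap at any point. So their sum is bounded by $C/N+o(1)$. The lateral faces and their fields have jump area at most $CNL^{n-2}\lambda^{n-1}$ per block, and hence at most $CN/L$ in all. The fields for (c) have jump area at most $C\sum\lambda r_F^{n-2}\le C_\theta\kappa$.

The opening is now negative only on the graphs $\hat\Gamma_i$ within the blocks, where it is at least $-C_1/N$, with $C_1$ depending only on $n$ and $u$. Fix smooth cutoff functions $0\le\eta_i\le1$, depending only on $K$ and $\kappa$, with disjoint compact supports, with $\eta_i=1$ near $K_i$, and with $\sum|\pi_i\supp\eta_i|\le\HH(K)+\kappa$. For each $i$, add the field $(2C_1/N)\,\eta_i\be_n$ on the upper side of $\hat\Gamma_i$. The result is a polyhedral field $\tilde u\in\KK$.

\emph{Step 6: The estimates.} The sets $\hat\Gamma_i\cap\supp\eta_i$ have total area at most $\HH(J_u)+C\kappa$. It remains to bound the part of $J_Z$ outside the sets $D_N$. Consider a bad cube with $Q_z^*\cap K_i\ne\emptyset$. If its projection meets some $T_{N+1}$, then the cube and its neighbors lie in $D_N$. Otherwise it lies within vertical distance $2\lambda$ of $\Gamma_i$, over the part of the $\lambda$-neighborhood of $\pi_iK_i$ that is outside all the sets $T_{N+1}$. Since $K_i$ is compact and the tiles cover $\pi_i(K'\cap K_i)$, these parts have total measure at most $\kappa+CN/L+o(1)$. So there are at most $C_\Lambda(\kappa+N/L+o(1))\ell^{1-n}$ such cubes. The other bad cubes are counted in \eqref{badcount}. With \eqref{Vest}, \eqref{Pest} and \eqref{Zest}, we obtain
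\begin{align*}
\|\tilde u-u\|_{L^2}+\|e(\tilde u)-e(u)\|_{L^2}&\le C_\Lambda\theta^{1/4}+C_\kappa/N+o(1),\\
\|\tilde u\|_\infty&\le\|u\|_\infty+C(\Lambda^{-1}+\sqrt\theta+N^{-1})+o(1),\\
\HH(J_{\tilde u})&\le\HH(J_u)+C_\theta\kappa+C_\Lambda N/L+o(1).
\end{align*}
Choosing the parameters in the stated order completes the proof.
\end{proof}

We next separate the flat pieces from each other and from $\partial\Omega$. Call a field \emph{simple} if it is a finite sum
\begin{equation}\label{simple}
u=f+\sum_k\vartheta(x_n)\chi_{\{x_n>0\}}\,j^k(x'),
\end{equation}
each term of the sum being written in its own Cartesian coordinates, with the following properties:
\begin{enumerate}
\item[(i)] $f-g\in C_c^\infty(\Omega;\R^n)$, $j^k\in C_c^\infty(\R^{n-1};\R^n)$, and $\vartheta\in C_c^\infty(-r,r)$ equals $1$ near $0$;
\item[(ii)] the cylinders $\supp j^k\times[-r,r]$ are disjoint and lie in $\Omega$;
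\item[(iii)] each jump $j^k=(j',j_n)$ satisfies $j_n\ge0$ everywhere, and $j_n>0$ on $\supp j'$.
\end{enumerate}
Its \emph{crack area} is $\mathcal S(u)=\sum_k|\supp j^k|$.

\begin{thm}\label{dense}
Let $M>\|g\|_\infty$, and let $u\in\KK$ satisfy $u=g$ outside $\Omega$ and $\|u\|_\infty\le M$. There are simple fields $u_k$ with $\|u_k\|_\infty<M$, such that $u_k\to u$ and $e(u_k)\to e(u)$ in $L^2$, and $\limsup\mathcal S(u_k)\le\HH(J_u)$.
\end{thm}
\begin{proof}
We make successive approximations. Replacing $u$ by $(1-s)u+sg$ with $s$ small, we may assume $\|u\|_\infty<M$.

Cover $\overline\Omega$ by finitely many open sets $O_i$, with vectors $\xi_i$ such that $(\overline\Omega\cap O_i)+s\xi_i\subset\Omega$ for small $s>0$. Choose disjoint compact sets $C_i\subset O_i$ that contain all of $J_u$ except for an arbitrarily small area. Take a smooth partition of unity $\varphi_i$ on $\overline\Omega$, with $\sum\varphi_i\le1$ everywhere, subordinate to the sets $O_i\setminus\bigcup_{l\ne i}C_l$. The field
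\[
g+\sum_i\big(\varphi_i(u-g)\big)(\cdot-s\xi_i)
\]
belongs to $\KK$, and its jump area exceeds $\HH(J_u)$ by arbitrarily little. As $s\to0$, it converges to $u$ in $L^2$ together with its strain. Its values are within $O(s)$ of convex combinations of values of $u$ and $g$. We may therefore assume that $u-g$ has compact support in $\Omega$.

Fix $\varphi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on that support. Replace $u$ by $g+\varphi(\tilde u-g)$, with $\tilde u$ from Proposition \ref{poly}. The new field $u$ is Lipschitz on each cell of a finite arrangement of hyperplanes. The pairwise intersections of these hyperplanes have codimension two, and hence zero capacity. So there are Lipschitz functions $0\le\psi\le1$ that vanish near the intersections in $\overline\Omega$ and tend to $1$ in $H^1(\Omega)$. Since $u$ is bounded, we may replace it by $g+\psi(u-g)$. (Capacity is used in a similar way in \cite{DFP}.)

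The jump across each hyperplane is now a Lipschitz function $j$ with $j_n\ge0$, and these functions have disjoint compact supports in $\Omega$. Thus $u$ has the form \eqref{simple} with Lipschitz $f$ and $j^k$. Mollify $f-g$. Replace each $j$ by a mollification of $(1-s/|j|)_+\,j$, with support compactly contained in $\{j\ne0\}$. Finally, add to its normal component a small nonnegative function in $C_c^\infty(\{j\ne0\})$ that is positive on that support. All these changes can be made arbitrarily small in $L^\infty$ and in $H^1$. The resulting field is simple, with crack area at most $\HH(J_u)$.
\end{proof}

\section{Inverse Deformations with Opened Cracks}

We now realize a simple field by admissible maps whose Jacobian vanishes identically between the crack faces.

\begin{prop}\label{recovery}
Let $u$ be simple, with $\|u\|_\infty<M$. There are fields $u_\ep\to u$ in $L^1$ with $\|u_\ep\|_\infty\le M$ and
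\[
\limsup_{\ep\to0}\FF_\ep[u_\ep]\le\frac12\int_\Omega\C e(u):e(u)\,dx+2\gamma_+\mathcal S(u).
\]
\end{prop}
\begin{proof}
Fix a small $\sigma>0$. Consider one term of \eqref{simple}, with jump $j=(j',j_n)$, and put $H_t=I-t\,\be_n\otimes\be_n$. Separation of variables gives a number $T>0$ and a Lipschitz profile $\tau$ with $\tau=0$ on $(-\infty,-T]$, $\tau=1$ on $[0,\infty)$, and
\[
\tau'=\sqrt{(2\sw(H_\tau)+\sigma)/a(H_\tau)}\qquad\text{on }(-T,0).
\]
Then
\begin{equation}\label{profile}
\int_{-T}^0\Big(\sw(H_\tau)+\tfrac12a(H_\tau)(\tau')^2\Big)ds\le\int_0^1\sqrt{a(H_t)(2\sw(H_t)+\sigma)}\,dt\le\gamma_++C\sqrt\sigma .
\end{equation}
Let $\phi:\R\to[0,1]$ be smooth, equal to $0$ near $(-\infty,0]$ and to $1$ near $[1,\infty)$, with $|\phi(s)-s|\le\sigma$ on $[0,1]$. Let $\zeta\in C_c^\infty(\R^{n-1};[0,1])$ equal $1$ on $\supp j$ and be supported in a small neighborhood of it. Define
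\begin{gather*}
v(y',s)=\tau\Big(\frac s{\delta^2}\Big)+\tau\Big(\frac{\delta j_n(y')-s}{\delta^2}\Big)-1,\\
U(y)=\vartheta(y_n)\bigg(\phi\Big(\frac{y_n}{\delta j_n(y')}\Big)j'(y'),\ \frac{\zeta(y')}\delta\int_{-\infty}^{y_n}v(y',s)\,ds\bigg).
\end{gather*}
The tangential part is understood to be zero outside $\supp j'$, and it is smooth by (iii). Since $j_n\ge0$, at least one of the two values of $\tau$ equals $1$, so $0\le v\le1$. We have $U\in W^{2,\infty}$.

The fields $U$ for the different cracks have disjoint supports in $\Omega$. Denote their sum again by $U$, and put
\[
\hat h=\id-\delta U,\qquad h=(\id+\delta f)^{-1}\circ\hat h .
\]
Then $h$ satisfies the boundary condition for small $\delta$, and $u_\ep=(\id-h)/\delta=U+f\circ h$. As $\nabla\hat h$ is bounded,
\[
\nabla h=(I+O(\delta))\nabla\hat h,\qquad\nabla^2h=(I+O(\delta))\nabla^2\hat h+O(\delta).
\]
In particular, $\det\nabla h$ and $\det\nabla\hat h$ have the same sign. Put $c=\int_{-T}^0\tau$. There are three regions to consider.

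\emph{The gap} is the set $0<y_n<\delta j_n(y')$. Here $\zeta=\vartheta=1$ and $\hat h_n\equiv-c\delta^2$. Thus $\det\nabla h=0$ and $\sw(\nabla h)=0$. The gap has volume $O(\delta)$, and $|\nabla^2h|_\beta=O(\delta^{-1})$ in it. Its contribution to \eqref{energy} is $O(\delta)$.

\emph{The layers} are the sets $-T\delta^2<y_n<0$ and $0<y_n-\delta j_n(y')<T\delta^2$, with $\zeta(y')>0$. In each layer the tangential part of $\hat h$ is independent of $y_n$, and its gradient is within $O(\delta)$ of the identity. Also $\partial_n\hat h_n=1-\zeta v\ge0$. So $\det\nabla h\ge0$. Let $s\in(-T,0)$ be the argument of the nonconstant value of $\tau$ in $v$. Differentiation gives
\[
\nabla h=H_{\zeta\tau(s)}+O(\delta),\qquad\delta^2|\nabla^2h|_\beta=\zeta\tau'(s)+O(\delta).
\]
By dominated convergence and \eqref{profile}, the contribution of the two layers is asymptotically at most
\[
2(\gamma_++C\sqrt\sigma)|\supp j|+C_\sigma|\{\zeta>0\}\setminus\supp j| ,
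\]
where $C_\sigma$ does not depend on $\zeta$.

\emph{Elsewhere}, $U=0$ below the crack and $U=\vartheta\,(j+2c\delta\zeta\be_n)$ above it. Here $\nabla u_\ep$ is bounded and tends to $\nabla u$ a.e., and $\nabla^2h=O(\delta)$. So $\det\nabla h>0$, and by \eqref{hyp} the contribution of this region tends to $\frac12\int_\Omega\C e(u):e(u)$.

Thus $h$ is admissible, and $u_\ep\to u$ in $L^1$. In the gap and the layers, $u_\ep$ is within $C\sigma+O(\delta)$ of the segment joining the two traces of $u$. Elsewhere it is within $O(\delta)$ of $u$. So $\|u_\ep\|_\infty\le M$ when $\sigma$ and $\delta$ are small. We let $\{\zeta>0\}$ shrink to $\supp j$, let $\sigma\to0$, and take a diagonal family.
\end{proof}

\section{Effective Macroscopic Behavior}

For $\gamma>0$ and a bounded field $u$, define Griffith's energy with contact by
\[
\GG_\gamma[u]=\frac12\int_\Omega\C e(u):e(u)\,dx+2\gamma\,\HH(J_u)\qquad\text{if }u\in\KK\text{ and }u=g\text{ outside }\Omega,
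\]
and by $\GG_\gamma[u]=\infty$ otherwise. Recall that $u\in\KK$ includes the condition $[u]\cdot\nu_u\ge0$. The set $J_u$ may contain parts of $\partial\Omega$.

\begin{thm}\label{main}
Let $n\ge2$, let $W$, $a$ and $\beta$ be as in Section 2, and let $\gamma_\pm$ be given by \eqref{gammas}. Let $\|g\|_\infty<M<\infty$.
\begin{enumerate}
\item[(i)] If $u_\ep\to u$ in $L^1$ and $u$ is bounded, then $\liminf_{\ep\to0}\FF_\ep[u_\ep]\ge\GG_{\gamma_-}[u]$.
\item[(ii)] If $\|u\|_\infty\le M$, there are fields $u_\ep\to u$ in $L^1$ with $\|u_\ep\|_\infty\le M$ and $\limsup_{\ep\to0}\FF_\ep[u_\ep]\le\GG_{\gamma_+}[u]$.
\item[(iii)] Suppose that $\gamma_-=\gamma_+=\gamma$. Then the $\Gamma$-limit of $\FF_\ep$ in $L^1$ equals $\GG_\gamma$ at every bounded field, and
\[
\lim_{\ep\to0}\ \inf_{\|u\|_\infty\le M}\FF_\ep[u]=\min_{\|u\|_\infty\le M}\GG_\gamma[u].
\]
Every sequence of fields that attain the infima up to $o(1)$ has a subsequence converging in $L^1$ to a minimizer of the limit problem.
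\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Theorem \ref{lower}, since a sequence that converges in $L^1$ is equi-integrable. In (ii) we may assume $\GG_{\gamma_+}[u]<\infty$. We then combine Theorem \ref{dense} and Proposition \ref{recovery} by a diagonal argument.

In (iii), the $\Gamma$-limit is given by (i) and (ii). Applying (ii) to $u=g$ shows that the infima are bounded. By Theorem \ref{lower}, a sequence of almost minimizers therefore has a subsequence converging in $L^1$ to some $u$ with $\|u\|_\infty\le M$. By (i), $\GG_\gamma[u]$ is at most the lower limit of the infima along this subsequence. By (ii), their upper limit is at most the infimum of $\GG_\gamma$. This proves both remaining claims.
\end{proof}

The equality $\gamma_-=\gamma_+$ says that the cheapest passage from matter to empty space is uniaxial. Conditions with a similar purpose appear in the two-gradient theory of phase transitions \cite{CFL}. To verify the equality in examples, we use one inequality.

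\begin{lem}\label{ineq}
If $\det H>0$, then $\det H\ge A(H)^2(1-d_0(H))$.
\end{lem}
\begin{proof}
We may assume $0<d_0<1$. Put $\rho^2=\sum_{i\ge2}(s_i-1)^2<1$, so that $d_0^2=(1-s_1)^2+\rho^2$. Then $d_0-|1-s_1|\ge\rho^2/(2d_0)$. Since $d_0(1-d_0)\le\frac14$,
\[
s_1\ge1-d_0+\frac{\rho^2}{2d_0}\ge(1-d_0)(1+2\rho^2).
\]
For $i\ge2$ we have $s_i>1-1/\sqrt2>\frac14$, because $s_1\le s_i$ and $d_0<1$. Therefore
\[
\frac{A^2}{s_2\cdots s_n}=\prod_{i\ge2}\Big(1+\frac{(s_i-1)^2}{4s_i}\Big)\le e^{\rho^2}\le1+2\rho^2 .
\]
The two inequalities together give the claim.
\end{proof}

\begin{ex}\label{ex1}
Take $a\equiv1$, any $\beta\in[0,1)$, and
\[
W(F)=d(H)^2\big(1-\beta+\beta A(H)^2\big),\qquad H=F^{-1}.
\]
For $\beta=0$ this is exactly the model \eqref{model}, \eqref{canon}. The hypotheses of Section 2 hold, with $\frac12\C e:e=(1-\beta)|e|^2+\beta(\tr e)^2$. For $n=3$ the Poisson ratio is $\beta/(1+\beta)$, which takes every value in $[0,\frac12)$.

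By convexity, $1-d\le(1-\beta)(1-d_0)+\beta\det H$. Lemma \ref{ineq} then gives $\sw\ge A^2d^2(1-d)$, with equality at the states $I-t\,\nu\otimes\nu$, $0<t<1$. Hence
\[
\gamma_-=\gamma_+=\int_0^1t\sqrt{2(1-t)}\,dt=\frac{4\sqrt2}{15},
\]
and Theorem \ref{main}(iii) applies in every dimension.
\end{ex}

\begin{ex}\label{ex2}
Let $W$ be any isotropic stored energy as in Section 2 that remains bounded in uniaxial extension, as is assumed for the bar in \cite{RHA}. Let $w^*(s)=\sw(\operatorname{diag}(s,1,\dots,1))$ be its one-dimensional inverse energy. Take $\beta=0$ and
\[
a(H)=\max\Big\{1,\ \frac{A(H)^2\,w^*(1-d(H))}{\sw(H)}\Big\}\quad\text{if }0<d(H)<1,\qquad a(H)=1\quad\text{otherwise}.
\]
We have $w^*(1-d)\le Cd^2(1-d)$. By \eqref{hyp} and Lemma \ref{ineq}, $\sw\ge cA^2d^2(1-d)$. So $a$ is bounded, and it meets the requirements of Section 2. It is frame indifferent, and it equals $1$ on uniaxial extensions, where the energy is that of \cite{RHA}. By construction $\omega_-(t)=\sqrt{2w^*(1-t)}$, and therefore
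\[
\gamma_-=\gamma_+=\int_0^1\sqrt{2w^*(s)}\,ds .
\]
Thus the toughness $2\gamma$ of the $n$-dimensional body is twice the surface energy found in \cite{RHA}.
\end{ex}

\begin{rem}
Minimizers do break. Let $\Omega$ be convex with $0\in\Omega$, and let $g(x)=\lambda x$ near $\overline\Omega$, with $\lambda>0$. The field that vanishes in $\Omega$ and equals $g$ outside belongs to $\KK$. So the minimum of $\GG_\gamma$ is at most $2\gamma\HH(\partial\Omega)$, independently of $\lambda$. On the other hand, every competitor satisfies
\[
\int_\Omega\tr e(u)\,dx+\int_{J_u}[u]\cdot\nu_u\,d\HH=n\lambda|\Omega|.
\]
For large $\lambda$, the total opening of every minimizer is therefore bounded below by a positive number. Suppose that $\gamma_-=\gamma_+$. By \eqref{volume} and \eqref{est}, the constrained minimizers of $\FF_\ep$ then contain a region of volume comparable to $\ep^{1/4}$ whose mean density is $O(\ep^{1/4})$.
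\end{rem}

\begin{rem}
We have not settled three questions. First, when $\gamma_-<\gamma_+$ we only bound the surface energy. Its exact value may involve transition layers that are not one-dimensional. Second, we do not identify the limit at unbounded displacements. Some control of the displacement is to be expected, since for injective cracked deformations the contact condition can be lost under mere convergence in measure \cite{ADF}. Third, the maps of Section 5 have exactly empty cracks, and they are asymptotically optimal when $\gamma_-=\gamma_+$. We have not shown that minimizers at fixed $\ep$ have exactly empty cracks, as they do for the bar.
\end{rem}

\end{document}
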